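\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\def\eps{\varepsilon}
\def\phi{\varphi}
\def\IR{\mathbb{R}}
\def\IT{\mathbb{T}}
\def\diff{\mathrm{d}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cC{\mathcal{C}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\var}{var}
\numberwithin{equation}{section}

\title{A short proof of equidistribution for standard pairs in planar dispersing billiard flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\'alint, N\'andori, Sz\'asz and T\'oth showed that a standard pair equidistributes exponentially fast under a finite horizon Sinai billiard flow, when tested against generalized H\"older observables. We give a short proof of their theorem, including its statement on the model dependence of the constants. Like theirs, our proof starts from the mixing bound of Baladi, Demers and Liverani. It replaces the construction of a regular approximating density by a one-sided estimate for a finite union of boxes. The initial curve is allowed to come arbitrarily close to the scatterers.
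\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General introduction}

A standard pair is a probability measure carried by a single unstable curve. Such measures appear as conditional distributions in averaging arguments for billiard-like systems \cite{ChD09,DL11}, where one needs to know how fast they approach equilibrium.

For the collision map of a finite horizon Sinai billiard, exponential mixing is due to Young \cite{Y98}, and the version for standard pairs is obtained by coupling \cite{ChD09,ChM06}. For the flow with its smooth invariant measure, Melbourne \cite{M07} proved superpolynomial decay of correlations, Chernov \cite{Ch07} a stretched exponential bound, and Baladi, Demers and Liverani \cite{BDL18} an exponential one. From the last result, B\'alint, N\'andori, Sz\'asz and T\'oth \cite{BNSzT18} deduced exponential equidistribution of standard pairs under the flow. Theirs is the only proof of this fact that we know of, and our purpose is to give a simpler one.

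Besides \cite{BDL18} and the elementary geometry of dispersing billiards, we use two textbook estimates on the stable manifolds of the collision map. Both are also inputs of \cite{BNSzT18}. Section~\ref{sec:prelim} contains the definitions and states these facts, Section~\ref{sec:proof} contains the proof, and Section~\ref{sec:ext} comments on its scope.

\subsection{Setup and Main Theorem}

\subsubsection{Billiard table}

The table $Q$ is the torus $\IT^2$ with the interiors of finitely many scatterers removed. The billiard flow $\Phi^t$ acts on $M=Q\times S^1\subset\IT^3$. A point of $M$ is written $(q,\omega)$, where $\omega\in\IR/2\pi\mathbb Z$ is the direction of the unit velocity. Distances are those of $\IT^3$, and
\[X^\delta=\{x\in M \mid \dist(x,X)<\delta\}.\]
The flow preserves the normalized volume $\mu$.

The collision space $\cM$ has coordinates $(r,\varrho)$, where $r$ is arc length on $\partial Q$ and $\varrho\in[-\frac\pi2,\frac\pi2]$ is the angle between the outgoing velocity and the normal. For $x\in M$, let $\tau(x)>0$ be the time until the next collision, and let $Tx\in\cM$ be that collision. The curvature of $\partial Q$ is $\kappa(r)$.

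\subsubsection{Assumptions and statement of the theorem}

\begin{assumption}\label{asm}
The scatterers are disjoint and convex, their boundaries are $C^3$ curves of positive curvature, and $\tau$ is bounded.
\end{assumption}

The remaining terms in the theorem are defined in Section~\ref{sec:prelim}. In particular, $\cR_Q$ and $\cR_u$ are lists of regularity bounds for the table and for the curve. The numbers $\cC_{BDL}$ and $a'$ are those of Theorem~\ref{thm:BDL} below.

\begin{theorem}\label{thm:main}
Let $Q$ satisfy Assumption~\ref{asm}, and let $0<\Theta<1$ and $0<\alpha_F\le1$. For every standard pair $(W,\phi)$ with dynamically $\Theta$-H\"older density, every generalized $\alpha_F$-H\"older function $F:M\to\IR$ and every $t\ge0$,
\[
\left|\int_W (F\circ\Phi^t)\,\phi\,\diff m_W-\int_M F\,\diff\mu\right|
\le \cC\,\|\phi\|_{\Theta;dH}\,\var_{\alpha_F}(F)\,e^{-at}.
\]
Moreover, one can take
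\[
\cC=C\,\bigl(1+\cC_{BDL}(Q,\alpha)\bigr),\qquad
a=\frac{\alpha_F}{24}\,\min\{1,a'(Q,\alpha)\},
\]
with $C=C(\cR_Q,\cR_u)$ and $\alpha=\alpha(\cR_Q,\Theta)\in(0,\frac12]$.
\end{theorem}

This contains the main theorem of \cite{BNSzT18}, together with its description of the constants. That theorem also assumes a lower bound on the distance from $W$ to $\partial M$, which we do not need.

\subsection{Some words about the proof}

For a function $G$ on $M$, let $\|G\|_{\alpha;H}$ be the sum of $\sup|G|$ and the $\alpha$-H\"older constant of $G$.

\begin{theorem}[{\cite[Corollary 1.3]{BDL18}}]\label{thm:BDL}
Under Assumption~\ref{asm}, for every $0<\alpha<1$ there are $a'=a'(Q,\alpha)>0$ and $\cC_{BDL}=\cC_{BDL}(Q,\alpha)<\infty$ such that
\[
\left|\int_M (G_1\circ\Phi^t)\,G_2\,\diff\mu\right|\le \cC_{BDL}\|G_1\|_{\alpha;H}\|G_2\|_{\alpha;H}\,e^{-a't}
\]
for all $t\ge0$ and all $\alpha$-H\"older $G_1,G_2$ with $\int_M G_1\,\diff\mu=0$.
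\end{theorem}

To pass from $\mu$ to a curve, one thickens the curve in the stable and flow directions. This idea goes back to Margulis \cite{Ma04}. See also \cite{EM93,KM96,DL11} for smooth systems and \cite{Ch07,BNSzT18} for billiards. In a billiard, only a Cantor-like subset of the curve has stable manifolds long enough for the thickening. In \cite{BNSzT18} a density is defined on the union of these manifolds. Its regularity is established in both directions, neighbourhoods of all singularities are removed to make it H\"older, and it is then extended to $M$.

We avoid these steps by proving only an \emph{upper} bound, and only for \emph{sets}. Such a bound says that the probability of being in $B$ at time $t$ hardly exceeds the volume of a small neighbourhood of $B$. Applied to the level sets of $F$ and $-F$, it gives Theorem~\ref{thm:main} at once, so the theorem on oscillation functions \cite{T18} used in \cite{BNSzT18} is not needed.

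For an upper bound we are free to enlarge the thickened set, and we simply fill in its gaps. This adds little volume, because the Jacobian of the holonomy is close to $1$. No continuity of that Jacobian is required. What results is a finite union of boxes, to which Theorem~\ref{thm:BDL} applies directly. The density $\phi$ enters only through the thickness of the boxes in the flow direction.

Several of these devices are classical. Comparing a set with its neighbourhoods is the method of \cite{EM93}. Controlling integrals by the mean oscillation of the integrand is standard in the theory of weak convergence \cite{BT67}. Filling in a Cantor set of stable manifolds is familiar from the solid rectangles of \cite{Y98,ChM06}. The truncation of the homogeneity layers in Lemma~\ref{lem:step} resembles a count made in \cite{BNSzT18}.

\section{Preliminaries}\label{sec:prelim}

\subsection{$u$-curves and regularity parameters}

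As in \cite{BNSzT18}, the list $\cR_Q$ consists of bounds
\[
0<\tau_{min}\le\tau|_{\cM}\le\tau_{max},\qquad 0<\kappa_{min}\le\kappa\le\kappa_{max},\qquad |\kappa'|\le\kappa'_{max},
\]
together with upper bounds for the number of scatterers and the diameter of $Q$, and two-sided bounds for the area $|Q|$.

\begin{definition}
Let $w\subset\cM$ be a twice differentiable increasing curve, that is, $\diff r\,\diff\varrho>0$ along $w$. A curve $W=\{\Phi^{t(x)}x\mid x\in w\}$, with $0<t(x)<\tau(x)$, is a \emph{$u$-curve} if it is twice differentiable, has curvature at most $\Gamma_{max}$ and length at most $L_{max}$, and makes an angle at least $\alpha_{min}>0$ with the flow direction.
\end{definition}

A longer flight time would amount to replacing $w$ by one of its images. We put $\cR_u=\{\alpha_{min},\Gamma_{max},L_{max}\}$. Throughout, $C$ and $C_i$ denote constants $\ge1$ that depend only on $\cR_Q$ and $\cR_u$, and $O(y)$ is a quantity bounded in modulus by $Cy$. The value of $C$ may change at each appearance. Arc length on a curve $V$ is $m_V$, and Lebesgue measure on the line is $|\cdot|$.

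\subsection{Singularities, homogeneity layers, stable manifolds}

The lines $|\varrho|=\frac\pi2-k^{-2}$, $k\ge k_0$, divide $\cM$ into \emph{homogeneity layers}. Here $k_0=k_0(\cR_Q)$ is a large integer. An \emph{unstable curve} in $\cM$ is a graph $\varrho=g(r)$ with
\[\kappa_{min}\le g'\le\kappa_{max}+1/\tau_{min}.\]
We write $\gamma(x)$ for the \emph{homogeneous stable manifold} of $x\in\cM$. This is the maximal arc of the local stable manifold of $x$ whose images under $T^n$, $n\ge0$, each lie in one layer. Let $d^s(x)$ be the distance along $\gamma(x)$ from $x$ to the nearer endpoint, with $d^s(x)=0$ if there is no such arc.

We use the following basic facts \cite[Chapters 4 and 5]{ChM06}.

\begin{enumerate}[(B1)]
\item The singularities of $T$ in $\cM$ lie on boundedly many decreasing curves, so they cut an increasing curve of length at most $C$ into at most $C$ pieces. They cut an unstable curve into at most $K=K(\cR_Q)$ pieces, each of which is mapped by $T$ onto an unstable curve. We take $K\ge2$.
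\item The curves $\gamma(x)$ are decreasing, any two are equal or disjoint, and every $T^n$, $n\ge0$, is smooth on them.
\item For some $\lambda=\lambda(\cR_Q)>1$, the map $T^n$ multiplies lengths by at least $\lambda^n/C$ on unstable curves and by at most $C\lambda^{-n}$ on stable manifolds.
\end{enumerate}

\subsection{Holonomy along stable manifolds}

The next two statements concern unstable curves in $\cM$ that lie in one layer and satisfy $|g''|\le C_0$. The bound $C_0$ is arbitrary but fixed, and the constants depend on it. We will take it from Lemma~\ref{lem:collision}.

\begin{theorem}[{\cite[Theorem 5.67]{ChM06}}]\label{thm:size}
For every such curve $V$ and every $\eps>0$,
\[m_V\{x\in V\mid d^s(x)<\eps\}\le C\eps.\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 5.42]{ChM06}}]\label{thm:jac}
Let $V,V'$ be two such curves, and let $h(x)=\gamma(x)\cap V'$ for those $x\in V$ where this point exists. Then $m_{V'}(h(E))=\int_E Jh\,\diff m_V$ for Borel subsets $E$ of the domain of $h$, and
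\[|\log Jh(x)|\le C\bigl(\beta(x)+\dist(x,h(x))^{1/3}\bigr),\]
where $\beta(x)$ is the angle between $V$ at $x$ and $V'$ at $h(x)$.
\end{theorem}

The constants in these estimates depend on the table only through $\cR_Q$; see \cite[Appendix A.2]{ChD09}, and \cite[Lemma 11]{SYZ13} for the Jacobian. As in \cite{BNSzT18}, this uniformity is used only for the ``moreover'' part of the main theorem.

Both theorems can be applied layer by layer to curves that cross several layers. Theorem~\ref{thm:jac} is then unchanged, since $h$ preserves each layer. An unstable curve has length $O(k^{-3})$ in the $k$-th layer, so Theorem~\ref{thm:size} gives
\begin{equation}\label{eq:size}
m_V\{d^s<\eps\}\le C\sum_{k\ge1}\min\{\eps,k^{-3}\}\le C\eps^{2/3}.
\end{equation}

\subsection{Notions of H\"older continuity and standard pairs}

\begin{definition}
For a Borel function $F:M\to\IR$, let $\osc_\delta F(x)$ be the difference between the supremum and the infimum of $F$ on $\{y\in M\mid\dist(x,y)\le\delta\}$. We call $F$ \emph{generalized $\alpha_F$-H\"older} if
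\[
\var_{\alpha_F}(F):=\sup_{\delta>0}\,\delta^{-\alpha_F}\int_M\osc_\delta F\,\diff\mu+\sup F-\inf F<\infty.
\]
\end{definition}

For points $x,y$ of a $u$-curve $W$, the \emph{separation time} $s^+(x,y)$ is the least $n\ge1$ such that $T^n$ either is discontinuous on the arc between $x$ and $y$ or does not map this arc into one layer.\footnote{If only discontinuities are counted, $s^+$ becomes larger, and so does the norm of $\phi$ defined next. Theorem~\ref{thm:main} therefore holds under that convention too.}

\begin{definition}
A \emph{standard pair} $(W,\phi)$ consists of a $u$-curve $W$ and a probability density $\phi$ with respect to $m_W$ which is \emph{dynamically $\Theta$-H\"older} for some $\Theta<1$:
\[
\|\phi\|_{\Theta;dH}:=\sup\phi+\sup_{x\ne y}\frac{|\phi(x)-\phi(y)|}{\Theta^{s^+(x,y)}}<\infty.
\]
\end{definition}

Since $\phi$ integrates to one,
\begin{equation}\label{eq:one}
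1\le L_{max}\|\phi\|_{\Theta;dH}.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

Increasing $\Theta$ does not increase $\|\phi\|_{\Theta;dH}$, so we may assume $\Theta\ge\frac12$. We set
\[
\alpha:=\frac{\log(1/\Theta)}{2\log K}\in\left(0,\tfrac12\right],\qquad
a_0:=\min\{1,a'(Q,\alpha)\},\qquad \cC_{BDL}:=\cC_{BDL}(Q,\alpha).
\]
Most of this section is devoted to the following estimate for sets.

\begin{proposition}\label{prop:sets}
Let $\nu=\phi\,m_W$, $t\ge0$ and $\eps=e^{-a_0t/8}$. For every Borel set $B\subset M$,
\[
\nu(\Phi^{-t}B)\le\mu(B^{C\eps})+C(1+\cC_{BDL})\|\phi\|_{\Theta;dH}\,\eps^{1/3}.
\]
\end{proposition}

\subsection{Two general lemmas}

\begin{lemma}\label{lem:mixing}
For Borel sets $A,B\subset M$, $0<\delta\le1$ and $t\ge0$,
\[
\mu(A\cap\Phi^{-t}B)\le\mu(A^\delta)\,\mu(B^\delta)+4\,\cC_{BDL}\,\delta^{-2\alpha}e^{-a_0t}.
\]
\end{lemma}

\begin{proof}
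The function $G_X=\max\{0,1-\dist(\cdot,X)/\delta\}$ lies between the indicators of $X$ and $X^\delta$. Its $\alpha$-H\"older constant is at most $\delta^{-\alpha}$, because $\min\{1,y\}\le y^\alpha$. Apply Theorem~\ref{thm:BDL} to $G_B-\int G_B\,\diff\mu$ and $G_A$.
\end{proof}

The second lemma says that orbits starting on one stable manifold stay together, except near collisions, where the velocity jumps.

\begin{lemma}\label{lem:shadow}
Let $x,y\in\cM$ be joined by an arc of $\gamma(x)$ of length at most $\eps$. Let $t,t'\ge0$ satisfy $|t-t'|\le\eps$. Then $\Phi^{t'}y$ is within $C\eps$ either of $\Phi^tx$ or of $\partial M$.
\end{lemma}

\begin{proof}
Lift the two orbits to the plane, continuously along the arc. By (B2) and (B3), their $n$-th collision points are $O(\lambda^{-n}\eps)$ apart. A flight time is the distance between consecutive collision points. Summing over $n$, we see that the collision times satisfy $|t_n(x)-t_n(y)|\le C_1\eps$ for all $n\ge0$, where $t_0=0$.

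Suppose that $\dist(\Phi^{t'}y,\partial M)>(C_1+1)\eps$. Then $t'$ differs from each $t_n(y)$ by more than $(C_1+1)\eps$. So, for one and the same $n$,
\[t_n(y)<t'<t_{n+1}(y)\qquad\text{and}\qquad t_n(x)<t<t_{n+1}(x).\]
Thus $\Phi^tx$ and $\Phi^{t'}y$ are reached by free flights from the $O(\eps)$-close points $T^nx$ and $T^ny$. The flight times are bounded and differ by $O(\eps)$, so the endpoints are $O(\eps)$-close.
\end{proof}

\subsection{Passing to the next collision}

\begin{lemma}\label{lem:collision}
Apart from finitely many points, $W$ is the union of at most $C$ disjoint arcs. Each has a parametrization $p:I\to W$ by an open interval with $|I|\le1/\kappa_{max}$, such that:
\begin{enumerate}[(a)]
\item $Tp(r)=(r,g(r))$, and the graph $V$ of $g$ is an unstable curve with $|g''|\le C_0$;
\item $\Phi^{t_*}p(r)=\Phi^{b(r)}(r,g(r))$ for a number $0\le t_*\le C$ and a $C$-Lipschitz function $b:I\to[\frac14\tau_{min},\frac12\tau_{min}]$;
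\item $\diff m_W=j(r)\cos g(r)\,\diff r$, where $j$ is $C$-Lipschitz and $0<j\le C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the standard formulas for wave fronts \cite[Chapter 3]{ChM06}. Let $z$ be arc length on $W$. Write the unit tangent as $(\eta',\xi',\omega')$, where $\eta'$ and $\xi'$ are the components of $\diff q/\diff z$ along and across the velocity. These three functions are $C$-Lipschitz in $z$, by the curvature bound. Let $R=\xi'/\omega'$ be the radius of curvature of the front. In terms of the previous collision $x=(r,\varrho)\in w$,
\[
|\diff\omega|=|\kappa\,\diff r+\diff\varrho|,\qquad R=t(x)+\frac{\cos\varrho}{\kappa+\diff\varrho/\diff r}.
\]
As $w$ is increasing, the first formula shows that its length is at most $C$, and the second that $t(x)\le R\le t(x)+1/\kappa_{min}$. Since $\xi'^2+\omega'^2\ge\sin^2\alpha_{min}$, it follows that $|\omega'|\ge1/C$. Hence $R$ is $C$-Lipschitz in $z$. The remaining flight time $\sigma=\tau(x)-t(x)$ satisfies $\tau_{min}\le R+\sigma\le C$.

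By (B1), applied to $w$, the singularities of $T$ cut $W$ into at most $C$ arcs. On each arc, with $(r,\varrho)$ now denoting the next collision,
\[
\cos\varrho\,|\diff r|=(R+\sigma)|\diff\omega|,\qquad
\frac{\diff\varrho}{\diff r}=\kappa(r)+\frac{\cos\varrho}{R+\sigma},\qquad
|\diff\sigma|\le|\diff r|+|\diff z|.
\]
The first relation gives $|\diff z|=j\cos\varrho\,|\diff r|$ with $j=\bigl((R+\sigma)|\omega'|\bigr)^{-1}\le C$. Therefore $z$ and $\sigma$ are $C$-Lipschitz functions of $r$, and so are $R$, $\omega'$ and $j$. This proves (c), and the second relation then proves (a).

The range of $r$ has length at most $\pi/\kappa_{min}$. Divide it into at most $C$ intervals $I$ with $|I|\le1/\kappa_{max}$, on each of which $\sigma$ varies by at most $\frac14\tau_{min}$. Then (b) holds with $t_*=\sup_I\sigma+\frac14\tau_{min}$ and $b=t_*-\sigma$.
\end{proof}

We now fix one of these arcs. The interval $I$ is shorter than the perimeter of any scatterer, so $r$ is a coordinate on it. The restriction of $\nu/\|\phi\|_{\Theta;dH}$ to the arc corresponds to the measure
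\[
\diff\bar\nu=f(r)\cos g(r)\,\diff r\quad\text{on }I,\qquad f:=\frac{j\cdot(\phi\circ p)}{\|\phi\|_{\Theta;dH}}.
\]
By (c),
\begin{equation}\label{eq:f}
0\le f\le C,\qquad |f(r)-f(r')|\le C\bigl(|r-r'|+\Theta^{s^+(p(r),p(r'))}\bigr).
\end{equation}

\subsection{Approximation by a step function}

\begin{lemma}\label{lem:step}
For $0<\eps<1$, the interval $I$ can be cut into $N\le C\eps^{-1/\alpha}$ open intervals $J_i$ of length at most $\eps$ so that, for some numbers $0\le f_i\le C$,
\[\sum_i\int_{J_i}|f-f_i|\,\diff r\le C\eps.\]
\end{lemma}

\begin{proof}
Let $n$ be the least integer with $\Theta^n\le\eps$. Then $K^{-n}\le2^{-n}\le\eps$ and, by the choice of $\alpha$, $K^{2n}\le K^2\eps^{-1/\alpha}$.

By (B1), the sets $T^mV$, $0\le m<n$, consist of fewer than $K^n$ unstable curves in total. Mark the endpoints of these curves and their intersections with the lines $|\varrho|=\frac\pi2-k^{-2}$ for $k_0\le k\le k_*:=k_0K^n$. Each curve meets each line at most once, so there are $O(K^{2n})$ marks. Cut $I$ at the corresponding points. Then make $O(1/\eps)=O(K^n)$ further cuts so that all intervals have length at most $\eps$. This gives the bound on $N$. Let $f_i$ be any value of $f$ on $J_i$.

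Call $J_i$ exceptional if, for some $m<n$, the $T^m$-image of the arc of $V$ over $J_i$ lies in the region $|\varrho|>\frac\pi2-k_*^{-2}$. Each of our curves has length $O(K^{-2n})$ in this region. By (B3), the exceptional intervals have total length $O(K^{-n})=O(\eps)$. On every other interval $s^+>n$, so $|f-f_i|\le C\eps$ there by (\ref{eq:f}).
\end{proof}

\subsection{Construction of the boxes}

Let $0<\eps\le\eps_1$, where $\eps_1=\eps_1(\cR_Q,\cR_u)$ is small, and take $J_i$ and $f_i$ from Lemma~\ref{lem:step}. For $0\le u\le\eps$, put
\[y_u(r)=(r,g(r)+u),\qquad V_u=\{y_u(r)\mid r\in I,\ g(r)+u<\tfrac\pi2\}.\]
The $V_u$ are unstable curves with the same bound on $g''$, and $V_0=V$.

As one moves upwards along a decreasing curve, the quantity $\varrho-g(r)$ grows at a rate at least $\min\{1,\kappa_{min}\}$ per unit length. Put $C_2=2/\min\{1,\kappa_{min}\}$. Suppose that $r$ is more than $C_2\eps$ away from the ends of $I$ and that $d^s(y_0(r))\ge C_2\eps$. Then $\gamma(y_0(r))$ crosses every $V_u$ within length $C_2\eps$ of $y_0(r)$. Denote the crossing point by $y_u(h_u(r))$. By (\ref{eq:size}), there is a compact set $H\subset\bigcup_iJ_i$ of such parameters $r$ with
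\begin{equation}\label{eq:H}
|I\setminus H|\le C\eps^{2/3}.
\end{equation}

The maps $h_u:H\to I$ are strictly increasing, because stable manifolds do not cross. For each $r\in H$, the function $u\mapsto h_u(r)$ is $C$-Lipschitz, and $h_0(r)=r$. In particular $|g'(h_u(r))-g'(r)|\le C\eps$. By Theorem~\ref{thm:jac}, the Jacobian of $h_u$ is therefore $1+O(\eps^{1/3})$. This holds with respect to $\diff r$ as well as arc length, since the factors $\sqrt{1+g'^2}$ at $r$ and $h_u(r)$ have ratio $1+O(\eps)$. With (\ref{eq:H}) it follows that
\begin{equation}\label{eq:gaps}
|I\setminus h_u(H)|\le C\eps^{1/3}.
\end{equation}

We now fill in the gaps. From here on, omit the indices $i$ with $H\cap J_i=\emptyset$. For the others, let $r_i^-$ and $r_i^+$ be the least and greatest points of the compact set $H\cap J_i$. Put
\[J_i^u=[h_u(r_i^-),h_u(r_i^+)].\]
For each $u$, these intervals are disjoint, and $J_i^u\cap h_u(H)=h_u(H\cap J_i)$. With $b_i=b(r_i^-)$, define
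\[
A_i=\bigl\{\Phi^sy_u(r)\ \big|\ 0\le u\le\eps,\ \ r\in J_i^u,\ \ b_i\le s\le b_i+\eps f_i\bigr\},\qquad A=\bigcup_iA_i.
\]

If $\eps_1$ is small, all the times $s$ here lie in $(0,\tau_{min})$. On $\{|\varrho|<\frac\pi2,\ 0<s<\tau_{min}\}$, the map $(r,\varrho,s)\mapsto\Phi^s(r,\varrho)$ is a $C$-Lipschitz diffeomorphism onto an open subset of $M$. In these coordinates
\[\diff\mu=c_Q\cos\varrho\,\diff r\,\diff\varrho\,\diff s,\qquad c_Q=(2\pi|Q|)^{-1}.\]
So the part of $A$ lying over a set $S\subset I$ in the slice $u=\mathrm{const}$ has weight $c_Q\,\eps\,\bar\nu_u(S)$, where
\[
\bar\nu_u(S):=\sum_if_i\int_{S\cap J_i^u}\cos(g(r)+u)\,\diff r.
\]
For a Borel set $E\subset I$, change variables by $h_u$, and then use (\ref{eq:H}) and Lemma~\ref{lem:step}. This gives
\begin{equation}\label{eq:transport}
\begin{split}
\bar\nu_u\bigl(h_u(E\cap H)\bigr)&=\sum_if_i\int_{E\cap H\cap J_i}\bigl(\cos g(r)+O(\eps^{1/3})\bigr)\,\diff r\\
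&=\bar\nu(E)+O(\eps^{1/3}).
\end{split}
\end{equation}

The next lemma gives the two properties of $A$ that we need.

\begin{lemma}\label{lem:boxes}
\begin{enumerate}[(i)]
\item With $\delta=\eps^3/N$,
\[\mu(A^\delta)\le c_Q\,\eps^2\bigl(\bar\nu(I)+C\eps^{1/3}\bigr).\]
\item Let $t\ge t_*$, let $B\subset M$ be a Borel set, and let $E=\{r\in I\mid\Phi^tp(r)\in B\}$. For a suitable $C_3$, the set $\tilde B=(B\cup\partial M)^{C_3\eps}$ satisfies
\[\mu\bigl(A\cap\Phi^{-(t-t_*)}\tilde B\bigr)\ge c_Q\,\eps^2\bigl(\bar\nu(E)-C\eps^{1/3}\bigr).\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By (\ref{eq:transport}) with $E=I$ and by (\ref{eq:gaps}), we have $\bar\nu_u(I)\le\bar\nu(I)+C\eps^{1/3}$. Integration over $u$ gives the required bound for $\mu(A)$.

The boundary of $A_i$ consists of six faces, on which $u$, $r$ or $s$ takes an extreme value. Each face is a $C$-Lipschitz image of the unit square, so it is covered by $C\delta^{-2}$ balls of radius $\delta$. Since $A_i^\delta\setminus A_i\subset(\partial A_i)^\delta$, we get $\mu(A^\delta\setminus A)\le CN\delta=C\eps^3$.

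(ii) Let $r\in E\cap H\cap J_i$, $0\le u\le\eps$ and $b_i\le s\le b_i+\eps f_i$. By Lemma~\ref{lem:collision}(b),
\[\Phi^{t-t_*+b(r)}y_0(r)=\Phi^tp(r)\in B,\qquad|s-b(r)|\le C\eps.\]
The points $y_0(r)$ and $y_u(h_u(r))$ are joined by a stable arc of length at most $C_2\eps$. So Lemma~\ref{lem:shadow} gives $\Phi^{t-t_*+s}y_u(h_u(r))\in\tilde B$. Thus each slice of $A\cap\Phi^{-(t-t_*)}\tilde B$ contains the whole part of $A$ lying over $h_u(E\cap H)$. Apply (\ref{eq:transport}) and integrate over $u$.
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Proposition~\ref{prop:sets}]
If $\eps>\eps_1$, the claim follows from (\ref{eq:one}) by taking $C$ large. So let $\eps\le\eps_1$. As $a_0\le1$, we have $t\ge8\log(1/\eps_1)\ge t_*$, provided $\eps_1$ is small.

Apply Lemma~\ref{lem:mixing} to $A$ and $\tilde B$ at time $t-t_*$, with $\delta=\eps^3/N$. Since $\alpha\le\frac12$ and $N\le C\eps^{-1/\alpha}$,
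\[
\delta^{-2\alpha}=\eps^{-6\alpha}N^{2\alpha}\le C\eps^{-5},\qquad e^{-a_0(t-t_*)}\le C\eps^8.
\]
Also $\mu(\tilde B^\delta)\le\mu(B^{C\eps})+C\eps$, because the $C\eps$-neighbourhood of $\partial M$ has measure $O(\eps)$. Insert the two bounds of Lemma~\ref{lem:boxes} and divide by $c_Q\eps^2$:
\[
\bar\nu(E)\le\bar\nu(I)\,\mu(B^{C\eps})+C\eps^{1/3}+C\,\cC_{BDL}\,\eps.
\]
Now multiply by $\|\phi\|_{\Theta;dH}$ and sum over the at most $C$ arcs of Lemma~\ref{lem:collision}, using $\nu(W)=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the conclusion of Proposition~\ref{prop:sets} as $\nu(\Phi^{-t}B)\le\mu(B^\delta)+\zeta$, where now
\[\delta=C\eps,\qquad\zeta=C(1+\cC_{BDL})\|\phi\|_{\Theta;dH}\,\eps^{1/3}.\]
After adding a constant to $F$, we may assume $\inf F=0$. Put $D=\sup F$. If $x\in\{F>c\}^\delta$, then $c<F(x)+\osc_\delta F(x)$. Hence
\begin{align*}
\int F\circ\Phi^t\,\diff\nu
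&=\int_0^D\nu\bigl(\Phi^{-t}\{F>c\}\bigr)\,\diff c
\le\int_0^D\mu\bigl(\{F>c\}^\delta\bigr)\,\diff c+D\zeta\\
&\le\int_M(F+\osc_\delta F)\,\diff\mu+D\zeta
\le\int_MF\,\diff\mu+(\delta^{\alpha_F}+\zeta)\var_{\alpha_F}(F).
\end{align*}
The same argument for $-F$ gives the opposite inequality. Finally, by (\ref{eq:one}),
\[
\delta^{\alpha_F}+\zeta\le C(1+\cC_{BDL})\|\phi\|_{\Theta;dH}\,\eps^{\alpha_F/3},
\]
and $\eps^{\alpha_F/3}=e^{-\alpha_Fa_0t/24}=e^{-at}$.
\end{proof}

\section{Possible extensions, open problems}\label{sec:ext}

\subsection{Other observables}

Proposition~\ref{prop:sets} says that $\Phi^t_*\nu$ converges to $\mu$ exponentially fast in the L\'evy--Prokhorov metric. The last step of the proof applies to any bounded Borel function $F$, and bounds the error by $\int_M\osc_\delta F\,\diff\mu+(\sup F-\inf F)\zeta$. So any modulus of continuity in the mean yields a corresponding rate.

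\subsection{Dependence on the table and corner points}

Theorem~\ref{thm:BDL} is used once, in Lemma~\ref{lem:mixing}. If its constants were known to be uniform over tables with given $\cR_Q$, the same would follow for Theorem~\ref{thm:main}. This question, raised in \cite{BNSzT18}, is not addressed here. Nor do we treat corner points: our argument uses the lower bound $\tau_{min}$, and Theorem~\ref{thm:BDL} assumes smooth scatterers.

\end{document}
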